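\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\title{Infinite Time Recognizability from Generic Oracles: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carl proved that a real which Infinite Time Turing Machines (ITTMs) can recognize from every oracle in a non-meager Borel set can be recognized without an oracle. We give a short proof that needs only the definition of the machines and basic facts on Baire category. The recognizing program is a form of the Boolean-valued simulation of Coskey and Hamkins; constructibility, admissible sets and absoluteness theorems are not used. The proof works in ZFC for an arbitrary non-meager set of oracles, even if the program depends on the oracle.
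\end{abstract}

\section{Introduction}

A generic oracle does not help a Turing machine to compute a prescribed real: only meagerly many oracles compute a given non-recursive $x$. Carl and Schlicht (\cite{CS}) studied this phenomenon for transfinite models of computation, among them the Infinite Time Turing Machines (ITTMs) of \cite{HL}. Such a machine may be able to \emph{recognize} a real $x$, i.e.\ to decide whether a given real equals $x$, without being able to write it. The main theorem of Carl's paper \cite{Ca} says that generic oracles do not help with this task either: if one program recognizes $x$ from all elements of a comeager set, or of a non-meager Borel set, then $x$ is ITTM-recognizable. For programs that depend on the oracle, the conclusion is obtained there under the hypothesis that all $\mathbf{\Sigma}^1_2$-sets have the Baire property.

The proof in \cite{Ca} locates $x$ in the constructible hierarchy and then searches for a level and a generic real that identify it. It relies on Welch's $\lambda$-$\zeta$-$\Sigma$-theorem, the preservation of $\lambda^x$ by Cohen reals, forcing over admissible sets, mutual genericity and a relativized Jensen--Karp theorem. Carl and Schlicht (\cite{CS2}) later proved the analogue for Lebesgue measure, and remarked that their results also hold for Cohen reals, often with simpler proofs. Their approach is likewise built on forcing over admissible sets and the $\lambda$-$\zeta$-$\Sigma$-theorem.

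We use none of these tools. Given a candidate $z$, our machine keeps a table of what each finite string forces about the computation in the oracle $z\oplus y$, for generic $y$, and waits until an output appears in it. The table is updated arithmetically at successor stages, and the limit rule of the machine produces a correct table at limit stages.

The closest earlier argument is the proof of Theorem 4.8 of Coskey and Hamkins (\cite{CH}). They let an ITTM carry out a Boolean-valued computation on a name for a Cohen real, in order to show that computations on such a real repeat from stage $\zeta$ to stage $\Sigma$. The simulation, and the idea of transferring a loop from it to the simulated computation, are theirs. Our observation is that this simulation, run with the candidate as a parameter, can itself serve as the recognizing program. One then needs to know neither where $x$ lies in $L$ nor where the loop occurs, and the argument can be carried out with comeager sets alone.

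Section 2 puts ITTM-computations into a convenient form. In section 3, we prove the following in ZFC:

\begin{enumerate}
\item (Theorem \ref{elimination}) For every program $P$ and every non-meager set $Y$, there is a program that computes from $z$ the output bit of $P^{z\oplus y}$, whenever this bit is defined and the same for all $y\in Y$.
\item (Theorem \ref{main}) A real that is ITTM-recognizable from each element of a non-meager set is ITTM-recognizable.
\end{enumerate}

The second statement contains all three forms of Carl's theorem mentioned above, and shows that the hypothesis on $\mathbf{\Sigma}^1_2$-sets is unnecessary.

\bigskip

\textbf{Notation}: Reals are subsets of $\omega$, identified with elements of $2^\omega$. The letters $p,q,r$ denote finite binary strings, and $[p]$ is the set of reals extending $p$. Two strings are compatible if one extends the other. Unlike in \cite{Ca}, a `non-meager' set need not be Borel. We write $P^w\downarrow=i$ if the program $P$ halts with output $i$ in the oracle $w$. We put $\delta(z,x)=1$ if $z=x$, and $\delta(z,x)=0$ otherwise. From topology, we use that no $[p]$ is meager and that every Borel set differs from an open set by a meager set (see section 8 of \cite{Ke}).

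\section{Infinite Time Turing Machines}

We follow the conventions of \cite{HL}. At successor times, an ITTM acts like a Turing machine. At a limit time, the head returns to the leftmost position, the machine enters a special limit state, and a cell contains $0$ if and only if it has contained $0$ from some earlier time on. The oracle is given on a read-only tape. By running through all instances of the quantifiers, an ITTM can evaluate any fixed arithmetical formula about the reals on its tapes (\cite{HL}, Theorem 2.1).

\begin{defini}
A program $P$ recognizes $x$ from $y$ if $P^{z\oplus y}\downarrow=\delta(z,x)$ for all reals $z$. If there is such a $P$, then $x$ is ITTM-recognizable from $y$. The real $x$ is ITTM-recognizable if there is a program $Q$ with $Q^z\downarrow=\delta(z,x)$ for all $z$.
\end{defini}

\begin{defini}
An \emph{iteration} is a sequence $(X_\alpha:\alpha\in\mathrm{On})$ of subsets of a countable set such that, for some function $F$,
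\[
X_{\alpha+1}=F(X_\alpha),\qquad
X_\theta=\bigcup_{\beta<\theta}\ \bigcap_{\beta<\alpha<\theta}X_\alpha
\quad\text{for limit ordinals }\theta.
\]
An \emph{arithmetical iteration} is a family of iterations $(X^w_\alpha)$, one for each real $w$, of subsets of $\omega$ or of $2^{<\omega}\times\omega$, such that $X_0^w$ is a fixed recursive set and $X^w_{\alpha+1}=F(X^w_\alpha,w)$, where `$n\in F(X,w)$' is an arithmetical relation in $n,X,w$.
\end{defini}

These are the arithmetical quasi-inductive definitions of Burgess (\cite{Bu}). Their connection with ITTMs is well known (see \cite{Lo}, \cite{We}); we prove the form that we need.

\begin{lemma}\label{machines}\ \\
(1) For every program $P$, there is an arithmetical iteration $(S^w_\alpha)$ of subsets of $\omega$ such that, for all $w$ and $i\in\{0,1\}$, we have $P^w\downarrow=i$ if and only if $i\in S^w_\alpha$ for some $\alpha$.\\
(2) Let $(X^w_\alpha)$ be an arithmetical iteration and let $D_0,D_1$ be recursive. Then there is a program $Q$ with the following property: if some $X^w_\alpha$ meets $D_0\cup D_1$, then $Q^w$ halts with an output $j\in\{0,1\}$ such that some $X^w_\beta$ meets $D_j$.
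\end{lemma}

\begin{proof}
(1) Describe the configuration at time $\alpha$ by the set of non-oracle cells that contain $0$, together with, unless $\alpha$ is a limit, the triple consisting of the state, the head position and the parity of $\alpha$. Cells and triples are coded by distinct numbers greater than $1$. The absence of a triple indicates a limit time, at which state, head position and parity are known. Since the parity alternates, no triple is present at two consecutive times. So the description at a limit time arises from the earlier ones as in an iteration.

Let $S_0^w$ describe the initial configuration. If $S$ describes a non-halting configuration, let $F(S,w)$ describe the next one. If $S$ describes a halting configuration with output $i\in\{0,1\}$, let $F(S,w)=\{i\}$. In all other cases, let $F(S,w)=S$. This $F$ is arithmetical, and its iteration is as required.

(2) $Q$ works in rounds. At the start of round $\alpha$, a reserved tape holds $X^w_\alpha$, with $0$ indicating membership. In this round, $Q$ clears its scratch space, tests whether $X^w_\alpha$ meets some $D_j$, and if so halts with the least such $j$. Otherwise, it computes $F(X^w_\alpha,w)$ in the scratch space and copies it to the reserved tape, writing to each cell once. It ends the round by switching a flag to $1$ and back to $0$.

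At a limit time, the flag shows $1$ exactly if this time is a limit of completed rounds. In that case, $Q$ resets the flag and starts a new round. During round $\alpha$, a cell of the reserved tape only shows its values for $X^w_\alpha$ and $X^w_{\alpha+1}$. Hence, for a limit $\theta$, the limit rule leaves $X^w_\theta$ on that tape at the start of round $\theta$.
\end{proof}

We say that an iteration \emph{loops at} $(\gamma,\rho)$ if $\rho>0$ and $X_{\gamma+\rho}=X_\gamma\subseteq X_{\gamma+\eta}$ for all $\eta<\rho$. The next lemma is the argument of Theorem 1.1 of \cite{HL}.

\begin{lemma}\label{loop}\ \\
(1) Every iteration loops at some pair of countable ordinals.\\
(2) If an iteration loops at $(\gamma,\rho)$, then $X_{\gamma+\rho\xi+\eta}=X_{\gamma+\eta}$ for all ordinals $\xi$ and all $\eta<\rho$.
\end{lemma}

\begin{proof}
(1) As $X_{\omega_1}$ is countable, there is $\beta<\omega_1$ such that $X_{\omega_1}\subseteq X_\alpha$ whenever $\beta<\alpha<\omega_1$. Each $n\notin X_{\omega_1}$ is missing from $X_\alpha$ for unboundedly many $\alpha<\omega_1$. So above any countable ordinal $\geq\beta$, we find an increasing $\omega$-sequence of countable stages such that each $n\notin X_{\omega_1}$ is missing at infinitely many of them. Its supremum $\theta$ satisfies $X_\theta=X_{\omega_1}$. Let $\gamma<\gamma+\rho$ be two such suprema.

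(2) By induction on $\eta$, if $X_\alpha=X_\beta$, then $X_{\alpha+\eta}=X_{\beta+\eta}$. So it suffices to show $X_{\gamma+\rho\xi}=X_\gamma$, which we do by induction on $\xi$. The successor step follows from $X_{\gamma+\rho}=X_\gamma$. If $\xi$ is a limit, then all terms with an index in $[\gamma,\gamma+\rho\xi)$ include $X_\gamma$ and cofinally many of them equal $X_\gamma$, so $X_{\gamma+\rho\xi}=X_\gamma$.
\end{proof}

\section{Recognizability from Generic Oracles}

\begin{defini}
For a set $B$ of reals, $p\Vdash B$ (`$p$ forces $B$') means that $[p]\setminus B$ is meager. For a formula $\phi$, we write $p\Vdash\phi$ for $p\Vdash\{y:\phi\}$.
\end{defini}

The relation $p\Vdash B$ passes to extensions of $p$, and $p$ forces a countable intersection if and only if it forces each of its terms. We need two more classical facts; the second goes back to Feferman's forcing in arithmetic (\cite{Fe}).

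\begin{lemma}\label{category}\ \\
(1) If $B$ is Borel, then for comeager many $y$, we have $y\in B$ if and only if $p\Vdash B$ for some $p\subset y$.\\
(2) If $\phi$ is an arithmetical formula in $y$ and further number and real variables, then $p\Vdash\phi$ is an arithmetical relation in $p$ and these further variables.
\end{lemma}

\begin{proof}
(1) Let $U$ be open with $B\mathbin{\triangle}U$ meager. Every $p$ with $[p]\subseteq U$ forces $B$. So the equivalence holds for all $y$ outside of $B\mathbin{\triangle}U$ and of the countably many meager sets $[p]\setminus B$ with $p\Vdash B$.

(2) We use induction on $\phi$, written with $\wedge$, $\forall$ and $\neg$. An atomic formula without $y$ is forced if and only if it is true, and $p\Vdash n\in y$ if and only if $n<|p|$ and $p(n)=1$. Forcing commutes with $\wedge$ and $\forall n$. Finally, $p\Vdash\neg\phi$ if and only if no $q\supseteq p$ forces $\phi$. Here, the forward direction holds as no $[q]$ is meager, and the backward direction follows from (1).
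\end{proof}

We regard a set $T\subseteq 2^{<\omega}\times\omega$ as a table, from which a real $y$ reads off the set
\[
T[y]:=\{n\in\omega:(p,n)\in T\text{ for some }p\subset y\}.
\]
The following is our version of the simulation from \cite{CH}.

\begin{lemma}\label{table}
Let $(S^w_\alpha)$ be an arithmetical iteration of subsets of $\omega$. Then there is an arithmetical iteration $(T^z_\alpha)$ of tables such that, for every real $z$, there is a comeager set $C_z$ with
\[
S^{z\oplus y}_\alpha=T^z_\alpha[y]\qquad\text{for all }y\in C_z\text{ and all ordinals }\alpha.
\]
\end{lemma}

\begin{proof}
Let $S_0$ and $F$ be the initial set and the operator of the given iteration. Put
\[
T^z_0:=2^{<\omega}\times S_0,\qquad
T^z_{\alpha+1}:=\{(p,n):p\Vdash n\in F(T^z_\alpha[y],z\oplus y)\}.
\]
By Lemma \ref{category}(2), this determines an arithmetical iteration. Fix $z$, and write $T_\alpha$ for $T^z_\alpha$ and $S_\alpha(y)$ for $S_\alpha^{z\oplus y}$. By induction on $\alpha<\omega_1$, the sets $B_{\alpha,n}:=\{y:n\in S_\alpha(y)\}$ are Borel.

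\medskip

\textbf{Claim}: For each $\alpha<\omega_1$, we have $S_\alpha(y)=T_\alpha[y]$ for comeager many $y$.

\medskip

We use induction, the case $\alpha=0$ being clear. If the claim holds for $\alpha$, then $F(T_\alpha[y],z\oplus y)=S_{\alpha+1}(y)$ for comeager many $y$, and so
\[
(p,n)\in T_{\alpha+1}\iff p\Vdash B_{\alpha+1,n}.\tag{$*$}
\]
Lemma \ref{category}(1), applied for each $n$, gives the claim for $\alpha+1$.

Now let $\theta$ be a countable limit, and let $\beta<\theta$. In any iteration, an element that is present at all successor stages in the interval $(\beta,\theta)$ is, inductively, also present at all limit stages in it. As this interval is countable, $(*)$ yields
\[
(p,n)\in\bigcap_{\beta<\alpha<\theta}T_\alpha
\iff p\Vdash\bigcap_{\beta<\alpha<\theta}B_{\alpha,n}.
\]
Apply Lemma \ref{category}(1) to the Borel sets on the right, for the countably many pairs $(\beta,n)$. For comeager many $y$ and all $n$, we get
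\begin{align*}
n\in S_\theta(y)
&\iff\exists\beta<\theta\ \Big(y\in\bigcap_{\beta<\alpha<\theta}B_{\alpha,n}\Big)\\
&\iff\exists\beta<\theta\ \exists p\subset y\ \Big((p,n)\in\bigcap_{\beta<\alpha<\theta}T_\alpha\Big)
\iff n\in T_\theta[y].
\end{align*}
This proves the claim.

\medskip

By Lemma \ref{loop}(1), $(T_\alpha)$ loops at a pair $(\gamma,\rho)$ of countable ordinals. Let $C_z$ be the set of $y$ with $S_\alpha(y)=T_\alpha[y]$ for all $\alpha\leq\gamma+\rho$. It is comeager by the claim. Let $y\in C_z$. As $T\mapsto T[y]$ preserves inclusions, the iteration $(S_\alpha(y))$ also loops at $(\gamma,\rho)$. Every $\alpha\geq\gamma$ has the form $\gamma+\rho\xi+\eta$ with $\eta<\rho$, so Lemma \ref{loop}(2), applied to both iterations, gives
\[
S_\alpha(y)=S_{\gamma+\eta}(y)=T_{\gamma+\eta}[y]=T_\alpha[y].\qedhere
\]
\end{proof}

\begin{thm}\label{elimination}
Let $P$ be an ITTM-program and let $Y$ be non-meager. Then there is an ITTM-program $Q$ such that, for all reals $z$ and all $i\in\{0,1\}$: if $P^{z\oplus y}\downarrow=i$ for every $y\in Y$, then $Q^z\downarrow=i$.
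\end{thm}

\begin{proof}
Let $U$ be the union of all $[p]$ for which $Y\cap[p]$ is meager. Then $Y\cap U$ is meager and $Y$ is not, so the open set $U$ is not dense. Fix $r$ with $[r]\cap U=\emptyset$. Thus $Y\cap[p]$ is non-meager for every $p$ compatible with $r$.

Take $(S^w_\alpha)$ for $P$ from Lemma \ref{machines}(1), and then $(T^z_\alpha)$ and $C_z$ from Lemma \ref{table}. Let $Q$ be the program given by Lemma \ref{machines}(2) for $(T^z_\alpha)$ and the sets
\[
D_j:=\{(p,j):p\text{ is compatible with }r\},\qquad j\in\{0,1\}.
\]
Suppose that $P^{z\oplus y}\downarrow=i$ for every $y\in Y$.

To see that $Q^z$ halts, pick $y\in Y\cap[r]\cap C_z$. For some $\alpha$, we have $i\in S^{z\oplus y}_\alpha=T^z_\alpha[y]$. All initial segments of $y$ are compatible with $r$, so $T^z_\alpha$ meets $D_i$. Hence $Q^z$ halts, say with output $j$.

To see that $j=i$, take $\beta$ and a string $q$ compatible with $r$ such that $(q,j)\in T^z_\beta$, and pick $y'\in Y\cap[q]\cap C_z$. Then $j\in T^z_\beta[y']=S_\beta^{z\oplus y'}$, so $P^{z\oplus y'}\downarrow=j$. As $y'\in Y$, it follows that $j=i$.
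\end{proof}

\begin{thm}\label{main}
Let $Y$ be non-meager, and suppose that $x$ is ITTM-recognizable from each $y\in Y$. Then $x$ is ITTM-recognizable.
\end{thm}

\begin{proof}
There are only countably many programs, so one program $P$ recognizes $x$ from all elements of a non-meager set $Y'\subseteq Y$. The program $Q$ given by Theorem \ref{elimination} for $P$ and $Y'$ satisfies $Q^z\downarrow=\delta(z,x)$ for all $z$.
\end{proof}

The argument relativizes, and it applies to any set of reals in place of $\{x\}$. Call a set $A$ of reals ITTM-decidable from $y$ if there is a program $P$ such that $P^{z\oplus y}\downarrow=1$ for $z\in A$ and $P^{z\oplus y}\downarrow=0$ for $z\notin A$.

\begin{corollary}
Let $a$ be a real and let $Y$ be non-meager. If $A$ is ITTM-decidable from $a\oplus y$ for each $y\in Y$, then $A$ is ITTM-decidable from $a$.
\end{corollary}

\begin{proof}
Again, one program works for a non-meager set $Y'\subseteq Y$. Rearranging its oracle, we obtain $P$ such that $P^{(z\oplus a)\oplus y}$ decides whether $z\in A$, for all $z$ and all $y\in Y'$. With $Q$ from Theorem \ref{elimination}, so does $Q^{z\oplus a}$.
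\end{proof}

\textbf{Remark}: We read the non-uniform statement for ITTMs in \cite{Ca} as requiring the output $0$ for $z\neq x$, as its counterpart for register machines in that paper does explicitly. This requirement cannot be dropped, since there are semidecidable singletons that are not decidable (\cite{CSW}).

\section{Conclusion and Further Work}

The recognizing program $Q$ is obtained effectively from $P$ and the finite string $r$. If $P$ works for a comeager set of oracles, then $r$ can be taken to be empty, and $Q$ depends on $P$ alone.

The proof stores an infinite table on a tape, so it does not cover the results of \cite{Ca} on register machines. Its limit step uses that Borel sets are open up to meager sets. This fails with null sets in place of meager sets, which leaves the following:

\medskip

\textbf{Question}: Does the measure analogue of Theorem \ref{main}, proved in \cite{CS2}, have an equally direct proof?

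\end{document}
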